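\documentclass{amsart}
\usepackage{amssymb}
\usepackage{enumerate}

\def\sE{{\mathfrak E}} \def\sF{{\mathfrak F}} \def\sG{{\mathfrak G}}
\def\sL{{\mathfrak L}} \def\sM{{\mathfrak M}} \def\sN{{\mathfrak N}}
\def\sX{{\mathfrak X}} \def\sY{{\mathfrak Y}} \def\sZ{{\mathfrak Z}}
\def\bB{{\mathbf B}}
\def\ran{{\rm ran\,}} \def\cran{{\rm \overline{ran}\,}}
\def\dom{{\rm dom\,}} \def\cdom{{\rm \overline{dom}\,}}
\def\mul{{\rm mul\,}} \def\clos{{\rm clos\,}} \def\spn{{\rm span\,}}
\def\reg{{\rm reg}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Lebesgue type decompositions without orthogonality]
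{Lebesgue type decompositions without orthogonality and Ando's criterion in Banach spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $T$ be a linear relation between Banach spaces. All decompositions
$T=T_1+T_2$ into a closable operator $T_1$ and a singular relation $T_2$
are considered, with no orthogonality or domination imposed on the
summands. If such a decomposition exists, it is unique up to bounded
operators into $\mul\overline T$ precisely when $\dom T$ is barrelled or
$\dom T^*$ has finite codimension. Ando's condition, that $\dom T^*$ be
closed, is shown to be the uniqueness criterion for the subclass where
$T_1$ is $T$-bounded. Necessary and sufficient conditions for existence
are obtained as well. For relations between Hilbert spaces, separable or
not, the subspaces which occur as $\cran T_2$ are completely determined.
\end{abstract}

\maketitle

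\section{Introduction}

A finite measure is the sum of an absolutely continuous measure and a
singular measure in exactly one way, and nothing has to be assumed about
the mutual position of the summands. For a linear relation $T$ from $\sX$
to $\sY$ the corresponding problem is to write
\begin{equation}\label{dec}
 T=T_1+T_2, \qquad \dom T_1=\dom T_2=\dom T,
\end{equation}
where $T_1$ is a closable operator and $T_2$ is singular, i.e., the
closure of $T_2$ is a Cartesian product. The existing theory of
\eqref{dec} rests on two further hypotheses: the spaces are Hilbert
spaces, and the summands are orthogonal in a suitable sense. The purpose
of this paper is to remove both.

To recall what is known, let $\sX$ and $\sY$ be Hilbert spaces and let $P$
be the orthogonal projection onto $\sM=\mul\overline T$. The
\emph{Lebesgue decomposition} $T=(I-P)T+PT$ is due to Jorgensen \cite{J}
and \^Ota \cite{Ota} for operators, and to Hassi, Sebesty\'en, de Snoo,
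and Szafraniec \cite{HSSS} for relations. It parallels the decompositions
of Ando \cite{An} for nonnegative operators and of Simon \cite{Si} for
forms. Hassi, Sebesty\'en, and de Snoo \cite[Theorems 5.4 and 6.1]{HSS}
treated all decompositions \eqref{dec} with $\ran T_1\perp\ran T_2$. They
described the subspaces $\cran T_2$ which occur and, extending a criterion
of Ando, they proved that
\begin{equation}\label{ando}
 \text{uniqueness} \quad\Leftrightarrow\quad \dom T^* \text{ is closed}.
\end{equation}
Hassi and de Snoo applied this to pairs of bounded operators \cite{HS1}.
In \cite{HS2} they extended the theory, including \eqref{ando}, to
pseudo-orthogonal decompositions, where $T_1=(I-K)T$ and $T_2=KT$ with a
nonnegative contraction $K$.

Now let $\sX$ and $\sY$ be arbitrary Banach spaces and admit every
decomposition \eqref{dec}. Bounded operators with values in $\cran T_2$
can be moved from one summand to the other, so that uniqueness has to be
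understood up to bounded operators with values in $\sM$. Within the
orthogonal and pseudo-orthogonal classes this is the same as uniqueness in
the literal sense. The main result, Theorem \ref{uni}, states that for
every relation which has a decomposition
\begin{equation}\label{new}
 \text{uniqueness} \quad\Leftrightarrow\quad
 \dom T \text{ is barrelled \ or \ } \dim (\sY^*/\dom T^*)<\infty .
\end{equation}
This condition is strictly stronger than the one in \eqref{ando}, already
in Hilbert spaces. The criterion \eqref{ando} turns out to govern, in all
Banach spaces, the decompositions in which $T_1$ is $T$-bounded; see
Theorem \ref{uniT}. The uniqueness theorems of \cite{HSS,HS2} are
recovered in Remark \ref{recover}.

Outside Hilbert spaces a decomposition need not exist. For separable $\sY$
it will be shown that there is one with $T_1$ unbounded as soon as some
closable operator agrees asymptotically with $T$ along a single suitable
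sequence. This leads to necessary and sufficient conditions for existence,
which are made more explicit when $\sY$ is separable and reflexive. For
instance, a relation into $\ell^p$, $1<p<\infty$, whose domain is not
barrelled always has a decomposition, even when $\sM$ is not complemented.

Finally, for Hilbert spaces of any dimension, Theorem \ref{class} lists the
subspaces $\cran T_2$ which occur in \eqref{dec}. It is the counterpart of
\cite[Theorem 5.4]{HSS}, although without orthogonality $\cran T_2$ no
longer determines the decomposition. For closed $T$ the answer is a
quantitative form of \eqref{ando}: a closed subspace $\sN$ occurs if and
only if
\[
 \sM\subset\sN \quad\text{and}\quad \dim(\sN\ominus\sM)\le\kappa(T),
\]
where $\kappa(T)$ is the least codimension in $\cdom T^*$ of a closed
subspace contained in $\dom T^*$. No such list is claimed for general
Banach spaces.

Some of the ingredients are familiar. Passing to the quotient by $\sM$ is
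a standard device; cf. \cite{Cr}. The use of rank one perturbations to
disprove uniqueness comes from \cite{An,HSS}. Examples in which a bounded
factor turns a closed operator into a singular one can be found in
\cite{HS3}; Theorem \ref{baire} shows that this behavior is generic. The
constructions in Section \ref{sec4} use the classical gliding hump method.

The paper is arranged as follows. Section \ref{sec2} collects facts about
relations in Banach spaces. Section \ref{sec3} introduces tangent
operators and contains the basic category argument. Closable operators
with prescribed behavior are constructed in Section \ref{sec4}. Uniqueness
is the subject of Section \ref{sec5} and existence that of Section
\ref{sec6}. The subspaces $\cran T_2$ are determined in Section
\ref{sec7}.

\section{Preliminaries}\label{sec2}

In this section the notation is fixed and the elementary facts needed
later are verified. Unless stated otherwise, $\sX$ and $\sY$ are Banach
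spaces, both real or both complex.

\subsection{Linear relations in Banach spaces}
A relation $T$ from $\sX$ to $\sY$ is a linear subspace of
$\sX\times\sY$. Its closure is $\overline T$, and
$\mul T=\{h:\{0,h\}\in T\}$. Operators are identified with their graphs,
and a bounded operator need not be everywhere defined. Sums are given by
\[
 R+S=\{\,\{f,g+h\}:\ \{f,g\}\in R,\ \{f,h\}\in S\,\}.
\]
The space $\dom T^*$ consists of all $\psi\in\sY^*$ for which there is
$\varphi\in\sX^*$ with $\psi(h)=\varphi(f)$ for all $\{f,h\}\in T$.
Throughout,
\[
 \sM=\mul\overline T, \qquad q:\sY\to\sY/\sM \ \text{ is the quotient map},
 \qquad T_\reg=qT.
\]
The operator $T_\reg$ is closable. Indeed, if $\{f_n,h_n\}\in T$,
$f_n\to0$, and $qh_n\to qy$, then $h_n-m_n\to y$ for some $m_n\in\sM$;
since $\{f_n,h_n-m_n\}\in\overline T$, one has $y\in\sM$. If $\sY$ is a
Hilbert space, $T_\reg$ is identified with $(I-P)T$. A \emph{lifting} of
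$T_\reg$ is an operator $B:\dom T\to\sY$ with $qB=T_\reg$.

\begin{lemma}\label{adj}
The preannihilator of $\dom T^*$ is $\sM$. In particular, $\dom T^*$ is
norm dense in $\sM^\perp$ when $\sY$ is reflexive. Moreover:
\begin{enumerate}[\rm (i)]
\item $\dom T^*$ is closed if and only if $T_\reg$ is bounded, and then
$\dom T^*=\sM^\perp$;
\item $\dom T^*$ has finite codimension in $\sY^*$ if and only if $T_\reg$
is bounded and $\dim\sM<\infty$;
\item if $\dom T^*$ has infinite codimension, there is a normalized basic
sequence $(e_k)$ in $\sY$ such that the distance from $\{0,e_k\}$ to $T$
tends to $0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Define $A:\sY\to(\sX\times\sY)/\overline T$ by $Ay=\{0,y\}+\overline T$,
so that
\[
 \|Ay\|=\inf\{\,\|f\|+\|h-y\|:\ \{f,h\}\in T\,\}.
\]
Then $\ker A=\sM$ and $\ran A^*=\dom T^*$, which gives the first
assertion. The range of $A$ is closed if and only if $\|qy\|\le c\|Ay\|$
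for some $c$. This inequality implies $\|T_\reg f\|\le c\|f\|$.
Conversely, it holds when $T_\reg$ is bounded, because
$\|qy\|\le\|y-h\|+\|T_\reg f\|$. Thus (i) is the closed range theorem. An
operator range of finite codimension is closed, so (ii) follows. In case
(iii) the operator $A$ is not bounded below on any closed subspace of
finite codimension. Mazur's construction of basic sequences
\cite[Section 1.a]{LT} then yields $(e_k)$ with $Ae_k\to0$.
\end{proof}

\subsection{Singular relations}
A relation $S$ is \emph{singular} if $\overline S=\cdom S\times\cran S$
or, equivalently, if $\ran S\subset\mul\overline S$. For a relation $R$
and a closed subspace $\sL\subset\sY$ put
\[
 R^{\sL}=\{\,\{f,g+y\}:\ \{f,g\}\in R,\ y\in\sL\,\}.
\]
Clearly $R^\sL$ is singular if $R$ is singular, and also if
$\ran R\subset\sL$. For any operator $B:\dom R\to\sL$ one has
$(R+B)^\sL=R^\sL$, and hence
\begin{equation}\label{absorb}
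 \sL\subset\mul\overline{R+B}\quad\Rightarrow\quad
 \overline{R+B}=\overline{R^\sL}.
\end{equation}

\subsection{Closable operators}
A normed space is \emph{barrelled} if every pointwise bounded subset of
its dual is norm bounded. Banach spaces are barrelled. The closed graph
theorem will be used in the following form \cite[Section IV.8]{Sch}: a
closable operator with a barrelled domain and with values in a Banach
space is bounded. Unless another norm is specified, $\dom T$ carries the
norm of $\sX$.

A seminorm $\rho$ on $\dom T$ is \emph{$T$-bounded} if
$\rho(f)\le c(\|f\|+\|h\|)$ for some $c$ and all $\{f,h\}\in T$. An
operator $C$ on $\dom T$ is $T$-bounded if $f\mapsto\|Cf\|$ is.

\begin{lemma}\label{clos}
Let $C$ be a closable operator from $\dom T$ to a Banach space $\sZ$.
\begin{enumerate}[\rm (i)]
\item If $C$ is $T$-bounded, then it is $T_\reg$-bounded with the same
constant.
\item If $F\in\bB(\sZ)$ is compact, then $(I-F)C$ is closable.
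\end{enumerate}
\end{lemma}

\begin{proof}
(i) The map $\{f,h\}\mapsto Cf$ extends continuously to $\overline T$. By
closability the extension vanishes on $\{0\}\times\sM$. Hence
$\|Cf\|\le c(\|f\|+\|h-m\|)$ for all $m\in\sM$.

(ii) Let $f_n\to0$ and $(I-F)Cf_n\to z$. If $(Cf_n)$ is bounded, then
$FCf_n$, and therefore $Cf_n$, converges along a subsequence. The limit of
$Cf_n$ is $0$, so $z=0$. If $\|Cf_n\|\to\infty$ along a subsequence, the
same argument applied to $f_n/\|Cf_n\|$ produces unit vectors tending to
$0$, which is impossible.
\end{proof}

\section{Lebesgue type decompositions and tangent operators}\label{sec3}

This section shows how decompositions arise from closable operators which
agree with $T$ along one sequence.

\begin{definition}
A \emph{Lebesgue type decomposition} of $T$, or a \emph{decomposition} for
short, is a representation \eqref{dec} with a closable operator $T_1$ and
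a singular relation $T_2$. The operator $T_1$ is its \emph{closable part},
and $\cran T_2=\mul\overline{T_2}$ is its \emph{singular space}.
\end{definition}

Necessarily $T_2=T-T_1$. Thus the closable parts of $T$ are the closable
operators $C:\dom T\to\sY$ for which $T-C$ is singular. If there is a
bounded projection $P$ onto $\sM$, then $(I-P)T$ is a closable part: it is
$T_\reg$ followed by an isomorphism, and
$\ran PT\subset\sM\subset\mul\overline{PT}$.

\begin{definition}
An operator $C:\dom T\to\sY$ is \emph{tangent} to $T$ if there is a
sequence such that
\begin{equation}\label{tan}
 \{f_n,h_n\}\in T,\qquad f_n\to0,\qquad \|h_n\|=1,\qquad h_n-Cf_n\to0.
\end{equation}
\end{definition}

Equivalently, $C$ is not $(T-C)$-bounded. In particular, a tangent
operator is unbounded. By normalization it suffices to have
$\inf\|h_n\|>0$ in \eqref{tan}.

\begin{lemma}\label{alt}
The following statements hold:
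\begin{enumerate}[\rm (i)]
\item A bounded operator $B:\dom T\to\sY$ is a closable part of $T$ if and
only if it is a lifting of $T_\reg$. The singular space is then $\sM$.
\item Every unbounded closable part of $T$ is tangent to $T$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Since $\mul\overline{T-B}=\sM$, the relation $T-B$ is singular exactly
when its range lies in $\sM$.

(ii) One has $(T_2)_\reg=0$. If $T_1$ is $T_2$-bounded, then it is bounded
by Lemma \ref{clos}~(i), applied to $T_2$.
\end{proof}

The next theorem provides a converse to (ii).

\begin{theorem}\label{baire}
Let $C$ be closable and tangent to $T$, and let $\sL\subset\sY$ be a
separable closed subspace. Then for all $F$ in a dense $G_\delta$ subset
of the Banach space of compact operators from $\sY$ to $\sL$ one has
\begin{equation}\label{generic}
 \overline{T-(I-F)C}=\overline{(T-C)^\sL}.
\end{equation}
If $(T-C)^\sL$ is singular, then for these $F$ the operator $(I-F)C$ is a
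closable part of $T$ with singular space $\clos(\ran(T-C)+\sL)$. It is
unbounded if $\|F\|<1$.
\end{theorem}

\begin{proof}
Put $R=T-C$, so that $T-(I-F)C=R+FC$. For $y\in\sL$ and $\varepsilon>0$
let $U(y,\varepsilon)$ be the set of all compact $F:\sY\to\sL$ such that
\[
 \|f\|+\|g+FCf-y\|<\varepsilon\quad\text{for some }\{f,g\}\in R.
\]
This set is open. To see that it is dense, fix a compact $F$. Take a
sequence \eqref{tan} and pass to a subsequence along which $FCf_n$
converges. Since $C$ is closable and $\|Cf_n\|\to1$, the sequence $(Cf_n)$
is not Cauchy. By normalizing suitable differences one obtains
$\{u_n,g_n\}\in R$ with
\[
 u_n\to0,\qquad g_n\to0,\qquad FCu_n\to0,\qquad\|Cu_n\|=1.
\]
Choose $\psi_n\in\sY^*$ with $\|\psi_n\|=\psi_n(Cu_n)=1$. For $\delta>0$
put $F_n=F+\delta\psi_n(\cdot)y$. Then $\|F_n-F\|=\delta\|y\|$ and
\[
 \delta^{-1}g_n+F_nC(\delta^{-1}u_n)-y=\delta^{-1}(g_n+FCu_n)\to0.
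\]
Thus $F_n\in U(y,\varepsilon)$ for large $n$, and density follows.

Let $(y_j)$ be dense in $\sL$. By Baire's theorem
$\bigcap_{j,k}U(y_j,1/k)$ is a dense $G_\delta$ set. Each $F$ in it
satisfies $\sL\subset\mul\overline{R+FC}$, and \eqref{absorb} gives
\eqref{generic}. The operator $(I-F)C$ is closable by Lemma
\ref{clos}~(ii). If $\|F\|<1$, then $I-F$ is invertible and $(I-F)C$ is
unbounded along with $C$.
\end{proof}

\begin{corollary}\label{enlarge}
Let $T_1$ be an unbounded closable part of $T$ with singular space $\sN$.
\begin{enumerate}[\rm (i)]
\item For each separable closed subspace $\sL\subset\sY$ there is a compact
$F$ with $\|F\|<1$ such that $(I-F)T_1$ is a closable part with singular
space $\clos(\sN+\sL)$.
\item There is $\psi\in\sY^*$ such that $\psi T_1$ is unbounded and
$T_1-\psi(T_1\,\cdot)y$ is a closable part for every $y\in\sY$.
\end{enumerate}
\end{corollary}

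\begin{proof}
Item (i) follows from Lemma \ref{alt}~(ii) and Theorem \ref{baire}. As to
(ii), $T_1$ is not $T_2$-bounded, so by the uniform boundedness principle
some $\psi T_1$ is not $T_2$-bounded. Hence there are $\{f_n,g_n\}\in T_2$
tending to zero with $\psi(T_1f_n)=1$. Consequently $\{0,y\}$ lies in the
closure of $T_2+\psi(T_1\,\cdot)y$, and this relation is singular by
\eqref{absorb} with $\sL=\spn\{y\}$. Closability follows from Lemma
\ref{clos}~(ii).
\end{proof}

\section{Two constructions of closable operators}\label{sec4}

In order to apply Theorem \ref{baire} one needs closable tangent
operators. The first lemma builds one from a failure of the uniform
boundedness principle. The second one makes a given tangent operator
closable.

\begin{lemma}\label{hump}
Assume that $\dom T^*$ has infinite codimension. Let $\Phi\subset\sX^*$ be
such that the seminorm $\rho(f)=\sup_{\varphi\in\Phi}|\varphi(f)|$ is
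finite on $\dom T$, but not $T_\reg$-bounded. Then there is a closable
operator $C$ with separable range which is tangent to $T$ and satisfies
$\|Cf\|\le\rho(f)$.
\end{lemma}

\begin{proof}
Lemma \ref{clos}~(i), applied to each $\varphi\in\Phi$, shows that $\rho$
is not $T$-bounded. Thus $T$ contains arbitrarily small elements $\{f,h\}$
with $\rho(f)$ arbitrarily large.

Let $(e_k)$ be as in Lemma \ref{adj}~(iii). Choose inductively indices
$k_1<k_2<\dots$, elements $\{f_n,h_n\}\in T$, and $\varphi_n\in\sX^*$ such
that
\begin{gather}
 \|f_n\|+\|h_n-e_{k_n}\|+\sum_{j<n}|\varphi_j(f_n)|<1/n, \label{h1}\\
 \varphi_n(f_n)=1,\qquad |\varphi_n|\le\varepsilon_n\rho\ \text{ on }\dom T,
 \qquad\varepsilon_n=2^{-n}\Big(1+\sum_{j<n}\rho(f_j)\Big)^{-1}. \label{h2}
\end{gather}
This is possible. For $k_n$ large some element of $T$ satisfies
\eqref{h1}. Adding a small element of $T$ preserves \eqref{h1} and makes
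$\rho(f_n)>1/\varepsilon_n$. Then take $\varphi\in\Phi$ with
$|\varphi(f_n)|>1/\varepsilon_n$ and put $\varphi_n=\varphi/\varphi(f_n)$.

Now define
\[
 Cf=\sum_{n=1}^\infty\varphi_n(f)e_{k_n},\qquad f\in\dom T.
\]
By \eqref{h2} the series converges and $\|Cf\|\le\rho(f)$. If $u_i\to0$
and $Cu_i\to y$, then $y$ lies in the closed span of the basic sequence
$(e_{k_n})$ and its coefficients are $\lim_i\varphi_n(u_i)=0$. So $C$ is
closable. Finally, \eqref{h1} and \eqref{h2} give
$\|Cf_n-h_n\|\le1/n+2^{-n}$, while $f_n\to0$ and $\|h_n\|\to1$.
\end{proof}

Let $\rho$ be a seminorm on $\dom T$. A linear functional $u$ on $\dom T$
will be called \emph{$\rho$-approximable} if for each $\varepsilon>0$
there is $\varphi\in\sX^*$ with $|u-\varphi|\le\varepsilon\rho$ on
$\dom T$.

\begin{lemma}\label{repair}
Let $\sY$ be separable and let $\sN\subset\sY$ be an infinite-dimensional
closed subspace. Let the operator $L$ be tangent to $T$ along a sequence
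\eqref{tan} for which $Lf_n\to0$ weakly, and assume that $\psi L$ is
$\rho$-approximable for every $\psi\in\sY^*$. Then there is an operator
$B:\dom T\to\sN$ with $\|Bf\|\le\rho(f)$ such that $L+B$ is closable and
tangent to $T$.
\end{lemma}

\begin{proof}
Take a sequence in the unit ball of $\sY^*$ which computes the norm of
$\sY$. Since proper subspaces of $\sY^*$ have empty interior, its terms
can be moved successively by less than $1/2$ so that their restrictions to
$\sN$ become linearly independent. The resulting sequence $(\psi_j)$
separates the points of $\sY$. Choose $a_j\in\sN$ with $\psi_j(a_j)=1$ and
$\psi_i(a_j)=0$ for $i<j$.

The $\rho$-approximable functionals $u$ with $u(f_n)\to0$ form a linear
space $\mathcal U$, which contains all $\psi L$ and the restrictions of all
$\varphi\in\sX^*$. Suppose that $u_i\in\mathcal U$ and increasing indices
$n_i$ have been chosen for $i<j$. Choose a larger index $n_j$ with
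\[
 \sum_{i<j}|u_i(f_{n_j})|\,\|a_i\|<1/j.
\]
The functional $v_j=\psi_jL+\sum_{i<j}\psi_j(a_i)u_i$ belongs to
$\mathcal U$. Hence there is $\varphi_j\in\sX^*$ such that
$u_j=\varphi_j-v_j\in\mathcal U$ satisfies
\[
 \|a_j\|\,|u_j|\le2^{-j}\Big(1+\sum_{i\le j}\rho(f_{n_i})\Big)^{-1}\rho.
\]
Put $Bf=\sum_ju_j(f)a_j$. Then $\|Bf\|\le\rho(f)$ and
$\|Bf_{n_j}\|\le1/j+2^{1-j}$, so $L+B$ is tangent to $T$. Moreover,
$\psi_j(L+B)=v_j+u_j=\varphi_j$ is bounded for every $j$. As the $\psi_j$
separate points, $L+B$ is closable.
\end{proof}

\section{Uniqueness without orthogonality}\label{sec5}

The main result can now be proved. Neither separability nor reflexivity is
assumed, and the existence hypothesis is automatic when $\sY$ is a Hilbert
space.

\begin{theorem}\label{uni}
Let $T$ be a relation from a Banach space $\sX$ to a Banach space $\sY$
which has a Lebesgue type decomposition. Then the following are
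equivalent:
\begin{enumerate}[\rm (i)]
\item any two closable parts of $T$ differ by a bounded operator with
values in $\sM$;
\item $\dom T$ is barrelled, or $\dom T^*$ has finite codimension in
$\sY^*$;
\item every closable part of $T$ is bounded.
\end{enumerate}
In this case the closable parts are exactly the bounded liftings of
$T_\reg$. If $\sM\ne\sY$, these statements are also equivalent to each of
the following:
\begin{enumerate}[\rm (i)]
\setcounter{enumi}{3}
\item every decomposition of $T$ has singular space $\sM$;
\item the difference of any two closable parts has its values in $\sM$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma \ref{alt}~(i), statement (iii) implies (i), (iv), and the
description of the closable parts. Clearly (iv) implies (v). If (iii)
fails, then Corollary \ref{enlarge}~(ii) with $y\ne0$ shows that (i)
fails, and with $y\notin\sM$ it shows that (v) fails. It remains to
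compare (ii) and (iii).

(ii) $\Rightarrow$ (iii) If $\dom T$ is barrelled, apply the closed graph
theorem. Let $\dom T^*$ have finite codimension, so that $T_\reg$ is
bounded and $\dim\sM<\infty$. An unbounded closable part $C$ would admit a
sequence \eqref{tan}. Then $qh_n=T_\reg f_n\to0$, so that a subsequence of
$(h_n)$ converges to a unit vector in $\sM$. The same holds for $(Cf_n)$,
which contradicts the closability of $C$.

(iii) $\Rightarrow$ (ii) Let $T=T_1+T_2$ be a decomposition. Then $T_1$
and $T_\reg=qT_1$ are bounded. Suppose that (ii) fails. Since $\dom T$ is
not barrelled, the Hahn--Banach theorem gives $\Phi\subset\sX^*$ for which
$\sup_{\varphi\in\Phi}|\varphi(f)|$ is a finite but unbounded seminorm on
$\dom T$. It is not $T_\reg$-bounded, so Lemma \ref{hump} provides a
closable tangent operator $C$ such that $\sL=\cran C$ is separable. As
$T_1$ is bounded, $T_1+C$ is also closable and tangent to $T$.
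Furthermore,
\[
 (T-T_1-C)^\sL=T_2^{\,\sL}
\]
is singular. Theorem \ref{baire} now yields an unbounded closable part, a
contradiction.
\end{proof}

\begin{corollary}
A relation with $\dom T\ne\{0\}$ has exactly one Lebesgue type
decomposition if and only if it is a bounded operator.
\end{corollary}

\begin{proof}
A bounded operator satisfies (ii) and (i) with $\sM=\{0\}$. Conversely, if
there is exactly one decomposition, then (i) holds and $T_\reg$ has
exactly one bounded lifting. This forces $\sM=\{0\}$, and $T=T_\reg$ is
bounded.
\end{proof}

Ando's condition reappears when the closable parts are required to be
$T$-bounded. This class contains all closable parts of the form $KT$ with
$K\in\bB(\sY)$.

\begin{theorem}\label{uniT}
Let $T$ be a relation between Banach spaces which has a $T$-bounded
closable part. Then the following are equivalent:
\begin{enumerate}[\rm (i)]
\item the difference of any two $T$-bounded closable parts has its values
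in $\sM$;
\item $\dom T^*$ is closed;
\item every $T$-bounded closable part is bounded.
\end{enumerate}
\end{theorem}

\begin{proof}
Lemmas \ref{adj}~(i) and \ref{clos}~(i) give (ii) $\Rightarrow$ (iii), and
Lemma \ref{alt}~(i) gives (iii) $\Rightarrow$ (i). If (ii) fails, then
$T_\reg$ is unbounded. Hence $\sM\ne\sY$, and every closable part is
unbounded by Lemma \ref{alt}~(i). Apply Corollary \ref{enlarge}~(ii) to a
$T$-bounded one, with $y\notin\sM$. The new closable part is again
$T$-bounded, so (i) fails.
\end{proof}

\begin{remark}\label{recover}
Let the spaces be Hilbert spaces and let $T=(I-K)T+KT$ be a decomposition
with $K=K^*\in\bB(\sY)$. Closability gives $(I-K)P=0$, so that $PK=P$.
Hence $\ran KT\subset\sM$ implies $KT=PKT=PT$ and $(I-K)T=(I-P)T$. By
Theorem \ref{uniT} this always happens if $\dom T^*$ is closed. If
$\dom T^*$ is not closed, apply Corollary \ref{enlarge}~(ii) to $(I-P)T$.
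One may take $\psi=(\cdot,y)$ with a unit vector $y\perp\sM$, and with
this $y$ the new decomposition is orthogonal. Thus \eqref{ando} is
recovered for the classes in \cite{HSS} and \cite{HS2}.
\end{remark}

\begin{example}
The gap between \eqref{ando} and \eqref{new} is visible for the point
evaluations in \cite[Section 2.5]{HSS}. Let $\sX=L^2[0,\infty)$ and
$\sY=\ell^2\oplus\mathbb C$. For continuous $f$ with compact support put
\[
 Tf=(f(n))_{n\ge1}\oplus0,\qquad
 T_1f=\Big(n\int_{n-1}^nf\Big)_{n\ge1}\oplus\int_0^\infty f.
\]
Narrow peaks at the integers show that $T$ is singular with
$\sM=\ell^2\oplus\{0\}$. Thus $T_\reg=0$ and $\dom T^*$ is closed. The
first component of $T_1$ is closable and the second one is a bounded
functional of the first, so $T_1$ is closable. The same peaks give
$\sM\subset\mul\overline{T-T_1}$. Since the integral is unbounded in the
$L^2$ norm, $\mul\overline{T-T_1}=\sY$. So $T_1$ is a closable part of
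$T$, and $qT_1\ne T_\reg$.
\end{example}

\section{The existence of Lebesgue type decompositions}\label{sec6}

In Banach spaces existence is a separate question, as the following
observation shows.

\begin{proposition}
For a Banach space $\sY$ the following are equivalent:
\begin{enumerate}[\rm (i)]
\item every relation from a Banach space to $\sY$ has a decomposition;
\item every everywhere defined operator from a Banach space to $\sY$ has a
decomposition;
\item $\sY$ is isomorphic to a Hilbert space.
\end{enumerate}
\end{proposition}

\begin{proof}
Only (ii) $\Rightarrow$ (iii) needs proof. Let $\pi:\sY\to\sY/\sL$ be the
quotient map for a closed subspace $\sL$, and let $T=T_1+T_2$ be a
decomposition of an algebraic right inverse of $\pi$. Then $T_1$ is
bounded. Hence $\pi T_2=I-\pi T_1$ is bounded and singular, and therefore
zero. Thus every closed subspace of $\sY$ is complemented, which implies
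(iii) by the theorem of Lindenstrauss and Tzafriri \cite{LT71}.
\end{proof}

\begin{theorem}\label{exist}
A relation $T$ between Banach spaces has a Lebesgue type decomposition if
and only if at least one of the following conditions holds:
\begin{enumerate}[\rm (i)]
\item $T_\reg$ has a bounded lifting;
\item there is a closable operator $C$, tangent to $T$, such that
$(T-C)^\sL$ is singular for some separable closed subspace $\sL$.
\end{enumerate}
If $\sY$ is separable, every closable tangent operator $C$ satisfies
{\rm (ii)}, and for some compact $F$ the operator $(I-F)C$ is a closable
part with singular space $\sY$.
\end{theorem}

\begin{proof}
Necessity follows from Lemma \ref{alt}, with $C=T_1$ and $\sL=\{0\}$.
Sufficiency follows from Lemma \ref{alt}~(i) and Theorem \ref{baire}. For
separable $\sY$ take $\sL=\sY$.
\end{proof}

For separable reflexive $\sY$ closability can be eliminated from the
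criterion. Let $\sE$ be the space $\dom\overline T$ with the norm
$\|f\|_\sE=\|f\|+\|qh\|$, $\{f,h\}\in\overline T$. It is a Banach space,
being the quotient of $\overline T$ by $\{0\}\times\sM$, and $\dom T$ is
dense in it.

\begin{theorem}\label{refl}
Let $\sY$ be separable and reflexive. Then $T$ has a Lebesgue type
decomposition if and only if at least one of the following conditions
holds:
\begin{enumerate}[\rm (i)]
\item $T_\reg$ has a bounded lifting;
\item $\dom T$ is not barrelled in the norm of $\sE$;
\item $\overline T-L$ is not closed for some $L\in\bB(\sE,\sY)$.
\end{enumerate}
\end{theorem}

\begin{proof}
For $L\in\bB(\sE,\sY)$ the map $\{f,h\}\mapsto\{f,h-Lf\}$ is bounded and
injective on $\overline T$. Its range $\overline T-L$ is closed if and
only if the map is bounded below on $T$. So $\overline T-L$ fails to be
closed exactly when the restriction of $L$ to $\dom T$ is tangent to $T$.
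Note also that every element of $\sE^*$ has the form
$f\mapsto\varphi(f)+\psi(h)$ with $\varphi\in\sX^*$ and
$\psi\in\sM^\perp$. Since $\dom T^*$ is norm dense in $\sM^\perp$, the
restrictions of the elements of $\sX^*$ are norm dense in $\sE^*$.

Let $T_1$ be a closable part and assume that (i) and (ii) fail. Then $T_1$
is tangent to $T$ by Lemma \ref{alt}. By the closed graph theorem it
extends to some $L\in\bB(\sE,\sY)$, and (iii) holds.

Conversely, (i) is sufficient. Assume (ii). If $\dom T^*$ has finite
codimension, then $\sM$ is complemented and there is a decomposition.
Otherwise take an unbounded sequence in $\sE^*$ which is pointwise bounded
on $\dom T$, and approximate each term within distance $1$ by an element
of $\sX^*$. Lemma \ref{hump} applies to the resulting set $\Phi$, and
Theorem \ref{exist} gives a decomposition.

Finally, assume (iii) and take a sequence \eqref{tan} for $L$. Then
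$(f_n)$ is bounded in $\sE$ and tends to $0$ in $\sX$. By the density noted
above it tends to $0$ weakly in $\sE$. Thus $Lf_n\to0$ weakly and, in
particular, $\dim\sY=\infty$. Apply Lemma \ref{repair} with $\sN=\sY$ and
$\rho=\|\cdot\|_\sE$, and then Theorem \ref{exist}.
\end{proof}

For the spaces $\ell^p$ the answer is simpler still.

\begin{theorem}\label{lp}
Let $T$ be a relation from a Banach space to $\ell^p$, $1<p<\infty$. Then
$T$ has a Lebesgue type decomposition if and only if $\dom T$ is not
barrelled or $T_\reg$ has a bounded lifting. If $\dom T^*$ is not closed,
there is a closable part of the form $KT$ with $K\in\bB(\ell^p)$.
\end{theorem}

\begin{proof}
Necessity follows from the closed graph theorem and Lemma \ref{alt}~(i).
For sufficiency one may assume that $\dom T$ is not barrelled. Let first
$T_\reg$ be bounded. If $\dim\sM<\infty$, then $\sM$ is complemented. If
$\dim\sM=\infty$, then Lemma \ref{hump} and Theorem \ref{exist} apply.

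Now let $T_\reg$ be unbounded. There are $\{f_n,h_n\}\in\overline T$ with
$f_n\to0$, $\|qh_n\|=1$, and $\|h_n\|\le2$. Choose $\psi_n\in\sM^\perp$
with $\|\psi_n\|=\psi_n(h_n)=1$. Along a subsequence $(h_n)$ and
$(\psi_n)$ converge weakly. The limit of $(h_n)$ lies in $\sM$, because
$\overline T$ is weakly closed. Subtract the two limits and use the
density of $T$ in $\overline T$ and of $\dom T^*$ in $\sM^\perp$. This
gives sequences with
\[
 \{f_n,h_n\}\in T,\qquad\psi_n\in\dom T^*,\qquad f_n\to0,
 \qquad\psi_n(h_n)\to1,
\]
and with $h_n\to0$ and $\psi_n\to0$ weakly. By the Bessaga--Pe\l czy\'nski
selection principle \cite[Sections 1.a and 2.a]{LT}, after passing to a
subsequence, $(h_n)$ and $(\psi_n)$ are equivalent to the unit vector bases
of $\ell^p$ and $\ell^{p'}$, where $1/p+1/p'=1$. One may also arrange that
$|\psi_j(h_n)|\le2^{-\max\{j,n\}}$ for $j\ne n$. Then
$K_0y=\sum_j\psi_j(y)h_j$ defines $K_0\in\bB(\ell^p)$ with
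$K_0h_n-h_n\to0$. Since $\psi_j\in\dom T^*$ and $(h_j)$ is basic, $K_0T$
is a closable operator, as in the proof of Lemma \ref{hump}. It is tangent
to $T$, and Theorem \ref{exist} gives a closable part $(I-F)K_0T$.
\end{proof}

\begin{example}
Theorem \ref{lp} fails for $p=1$. Let $\pi\in\bB(\ell^1,\ell^2)$ be
surjective, let $A\in\bB(\ell^2)$ be injective with nonclosed range, and
put $T=\{\,\{A\pi y,y\}:y\in\ell^1\}$. Then $T$ is closed and $T_\reg$ can
be identified with $A^{-1}$. Hence $\dom T$ is not barrelled and there is
no bounded lifting. If $C:\ran A\to\ell^1$ is closable, then $CA$ is
bounded from $\ell^2$ to $\ell^1$, and hence compact by Schur's theorem.
For a sequence \eqref{tan} a subsequence of $Cf_n=CA\pi h_n$ would
converge to a unit vector, contrary to closability. So $T$ has no
decomposition.
\end{example}

\section{Singular spaces for relations between Hilbert spaces}\label{sec7}

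In this section all spaces are Hilbert spaces, adjoints are Hilbert space
adjoints, and dimensions are Hilbert dimensions. Let $P$ be the orthogonal
projection onto $\sM$. For a closed subspace $\sN\subset\sY$ let $Q$ be
the orthogonal projection onto $\sN^\perp$.

For a relation $R$ let $\kappa(R)$ be the least codimension in $\cdom R^*$
of a closed subspace contained in $\dom R^*$. A subspace which contains a
closed subspace of finite codimension is closed. Hence $\kappa(R)=0$ if
$R_\reg$ is bounded, and $\kappa(R)$ is an infinite cardinal otherwise.

\begin{theorem}\label{class}
Let $T$ be a relation from a Hilbert space $\sX$ to a Hilbert space $\sY$,
let $\sN\subset\sY$ be a closed subspace, and put
$\mu=\dim\clos((I-P)\sN)$. Then $\sN$ is the singular space of a Lebesgue
type decomposition of $T$ if and only if all of the following conditions
hold:
\begin{enumerate}[\rm (i)]
\item $\dim\sM\le\dim\sN$, and $\sM\subset\sN$ if $\dim\sN$ is finite;
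\item $\mu\le\dim\sM+\kappa(T)$, and $\mu=0$ if $\dim\sM+\kappa(T)$ is
finite;
\item there are a Hilbert space $\sZ$, a closable operator
$J:\dom T\to\sZ$, and $V\in\bB(\sZ,\sY)$ such that $QT=VJ$ and
$\mu\le\kappa(J)$.
\end{enumerate}
\end{theorem}

The proof proceeds by solving the separable problem with a uniform
estimate and then splitting $T$ into separable pieces.

\subsection{Two auxiliary results}

\begin{lemma}\label{sep}
Let $\sY$ be separable and let $QT=VJ$ with $J:\dom T\to\sZ$ closable and
$V\in\bB(\sZ,\sY)$. Assume that $\sN=\sM$, or that both of the following
conditions hold:
\begin{enumerate}[\rm (a)]
\item $\sM\subset\sN$ or $\dim\sN=\infty$;
\item $T_\reg$ is unbounded, or else $\dim\sM=\infty$ and $J$ is
unbounded.
\end{enumerate}
Then $T$ has a decomposition with singular space $\sN$ such that
\begin{equation}\label{est}
 \|T_1f\|\le2(3+\|V\|)\big(\|T_\reg f\|+\|Jf\|\big),\qquad f\in\dom T.
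\end{equation}
\end{lemma}

\begin{proof}
If $\sN=\sM$, take $T_1=T_\reg$. So assume (a) and (b). If
$\dim\sN<\infty$, then $\sM\subset\sN$ and $T_\reg$ is unbounded, and
Corollary \ref{enlarge}~(i) applies with $T_1=T_\reg$ and $\sL=\sN$.

Let $\dim\sN=\infty$. There is a closable tangent operator $C$ with
$\|Cf\|\le\|T_\reg f\|+\|Jf\|$. Indeed, if $T_\reg$ is unbounded, take
$C=T_\reg$. Otherwise use Lemma \ref{hump} with the seminorm
\[
 \|Jf\|=\sup\{\,|(Jf,z)|:\ z\in\dom J^*,\ \|z\|\le1\,\}.
\]
Take a sequence \eqref{tan} for $C$. Since $\dom C^*$ is dense, $Cf_n\to0$
weakly. The operator $L=(I-Q)C+VJ$ satisfies
\[
 \ran(T-L)\subset\sN,\qquad Lf_n-Cf_n=Q(h_n-Cf_n)\to0.
\]
Thus $L$ is tangent to $T$ along the same sequence, and $Lf_n\to0$ weakly.
Put $\rho(f)=\|Cf\|+\|Jf\|$. Since $\dom C^*$ and $\dom J^*$ are dense,
each functional $(L\,\cdot,y)$ is $\rho$-approximable. Lemma \ref{repair}
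gives a closable tangent operator $L+B$ with $\ran(T-L-B)\subset\sN$ and
$\|Bf\|\le\rho(f)$. By Theorem \ref{baire} with $\sL=\sN$ there is a
closable part $T_1=(I-F)(L+B)$, $\|F\|<1$, with singular space $\sN$. It
satisfies \eqref{est}.
\end{proof}

For an orthogonal sum, a subscript $\Gamma$ denotes the partial sum over
the set of indices $\Gamma$. A family of sets is \emph{point-countable} if
each point lies in at most countably many of its members, counted with
repetitions.

\begin{lemma}\label{count}
Let $R=\bigoplus_\alpha R_\alpha$ be an orthogonal sum of closed relations
from $\sX_\alpha$ to $\sY_\alpha$, where all these spaces are separable.
\begin{enumerate}[\rm (i)]
\item At most $\kappa(R)$ of the operators $(R_\alpha)_\reg$ are
unbounded.
\item If $|\Lambda|\le\kappa(R)$, there is a point-countable family
$(\Gamma_\lambda)_{\lambda\in\Lambda}$ of countable sets of indices such
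that each $(R_{\Gamma_\lambda})_\reg$ is unbounded.
\item If $\sL=\bigoplus_\alpha\sL_\alpha$, $\sL_\alpha\subset\sY_\alpha$,
is infinite-dimensional and $|\Lambda|\le\dim\sL$, there is such a family
for which each $\sL_{\Gamma_\lambda}$ is infinite-dimensional.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $\sF\subset\dom R^*$ be closed with
$\dim(\cdom R^*\ominus\sF)=\kappa(R)$. The space $\cdom R^*\ominus\sF$ is
orthogonal to $\sY_\alpha$ for all but at most
$\aleph_0\,\kappa(R)=\kappa(R)$ indices. Whenever it is orthogonal to
$\sY_\alpha$, one has $\cdom R_\alpha^*\subset\sF$, so that
$\dom R_\alpha^*$ is closed.

(ii) If $(R_\Gamma)_\reg$ is unbounded, then the same is true for a
countable subset of $\Gamma$. Take a maximal disjoint family of countable
sets with this property, and let $\nu$ be its cardinality. On the
complement of its union the regular part is bounded. Hence
$\kappa(R)\le\aleph_0\,\nu$ by Lemma \ref{adj}~(i). So there is a map from
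$\Lambda$ to this family with countable fibers.

(iii) Argue in the same way. The complement of the union of a maximal
family now carries a finite-dimensional part of $\sL$.
\end{proof}

\subsection{Reduction to separable spaces}
Let $QT=VJ$ with $J$ closable and $V$ bounded, and put
\[
 \sG=\clos\{\,\{f,h,Jf\}:\ \{f,h\}\in T\,\}\subset\sX\oplus\sY\oplus\sZ.
\]
Consider the unital $*$-algebra generated by $V$, extended by zero, and by
the orthogonal projections onto $\sX$, $\sY$, $\sZ$, $\sG$, $\sM$, and
$\sN$. Its cyclic subspaces are separable. By Zorn's lemma
$\sX\oplus\sY\oplus\sZ$ is therefore an orthogonal sum of separable
reducing subspaces $\sX_\alpha\oplus\sY_\alpha\oplus\sZ_\alpha$, and $V$,
$\sG$, $\sM$, $\sN$ split accordingly. For a single index or a set of
indices $\Gamma$ put
\[
 T_\Gamma=\{\,\{f,h\}:\{f,h,z\}\in\sG_\Gamma\,\},\qquad
 J_\Gamma=\{\,\{f,z\}:\{f,h,z\}\in\sG_\Gamma\,\}.
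\]
Then $J_\Gamma\subset\overline J$ is a closable operator on
$\dom T_\Gamma$, and $QT_\Gamma=VJ_\Gamma$. The relations $\overline T$ and
$\overline J$ are the closures of the two coordinate images of $\sG$.
Hence
\[
 \overline T=\bigoplus_\alpha\overline{T_\alpha},\qquad
 \overline J=\bigoplus_\alpha\overline{J_\alpha},\qquad
 \mul\overline{T_\Gamma}=\sM_\Gamma,
\]
and Lemma \ref{count} applies to $\overline T$ and $\overline J$. Define
\[
 \Lambda_1=\{\alpha:\sM_\alpha\not\subset\sN_\alpha\},\qquad
 \Lambda_2=\{\alpha:\sN_\alpha\not\subset\sM_\alpha\},
\]
and observe that
\begin{equation}\label{card}
 |\Lambda_1|\le\dim\sM,\qquad|\Lambda_2|\le\mu\le\aleph_0\,|\Lambda_2|.
\end{equation}

\begin{proof}[Proof of Theorem \ref{class}]
($\Rightarrow$) Let $T=T_1+T_2$ have singular space $\sN$. Let $U$ be a
unitary operator from a copy $\sZ$ of $\sY$ onto $\sY$, and put
$J=U^{-1}T_1$ and $V=QU$. Then $QT=VJ$. Perform the above splitting with
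$U$ added to the generators. The relation
$\overline{T_2}=\cdom T\times\sN$ is the closure of the image of $\sG$
under $\{f,h,z\}\mapsto\{f,h-Uz\}$. So it is the orthogonal sum of the
closures of the relations $T_\alpha-UJ_\alpha$. It follows that
$UJ_\alpha$ is a closable part of $T_\alpha$ with singular space
$\sN_\alpha$.

If $\dim\sN<\infty$, then $QT=QT_1$ is closable by Lemma \ref{clos}~(ii),
so $Q\sM=\{0\}$. In general $\sN_\alpha=\{0\}$ implies that $T_\alpha$ is
closable, i.e., $\sM_\alpha=\{0\}$. Hence $\dim\sM\le\aleph_0\dim\sN$.
This proves (i).

Let $\alpha\in\Lambda_2$. Then $J_\alpha$ is unbounded by Lemma
\ref{alt}~(i). By Theorem \ref{uni} and Lemma \ref{adj}~(ii), either
$\dim\sM_\alpha=\infty$ or $(T_\alpha)_\reg$ is unbounded. Thus, if
$\Lambda_2\ne\emptyset$, Lemma \ref{count}~(i) shows that $\kappa(J)$ and
$\dim\sM+\kappa(T)$ are infinite and not smaller than $|\Lambda_2|$. Now
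(ii) and (iii) follow from \eqref{card}.

($\Leftarrow$) \textit{Step 1.} Perform the splitting with the given $J$
and $V$. By (i)--(iii), \eqref{card}, and Lemma \ref{count}, there are
three point-countable families of countable sets of indices,
$(\Gamma_\alpha)_{\alpha\in\Lambda_1}$,
$(\Gamma'_\alpha)_{\alpha\in\Lambda_2}$, and
$(\Gamma''_\alpha)_{\alpha\in\Lambda_2}$, such that:
\begin{itemize}
\item $\sN_{\Gamma_\alpha}$ is infinite-dimensional;
\item $\sM_{\Gamma'_\alpha}$ is infinite-dimensional or
$(T_{\Gamma'_\alpha})_\reg$ is unbounded;
\item $J_{\Gamma''_\alpha}$ is unbounded.
\end{itemize}
Join each $\alpha\in\Lambda_1\cup\Lambda_2$ by edges to all indices in the
sets attached to it. Every vertex of the resulting graph has at most
countably many neighbors, so the connected components are countable.

\textit{Step 2.} For each component $\Gamma$ the data $T_\Gamma$,
$J_\Gamma$, $\sN_\Gamma$ satisfy the hypotheses of Lemma \ref{sep}. Indeed,
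if $\Gamma$ meets neither $\Lambda_1$ nor $\Lambda_2$, then
$\sN_\Gamma=\sM_\Gamma$. Condition (a) always holds, since
$\dim\sN_\Gamma=\infty$ if $\Gamma$ meets $\Lambda_1$ and
$\sM_\Gamma\subset\sN_\Gamma$ otherwise. If $\Gamma$ meets $\Lambda_2$,
then (b) holds by construction. If $\Gamma$ meets only $\Lambda_1$, then
$\sM_\Gamma\supset\sN_\Gamma$ is infinite-dimensional. In this case
$J_\Gamma$ is unbounded, for otherwise $QT_\Gamma$ would be bounded and
$\sM_\Gamma\subset\sN_\Gamma$. So (b) holds again.

\textit{Step 3.} Let $C_\Gamma$ be the closable part of $T_\Gamma$ given by
Lemma \ref{sep}. By the uniform estimate \eqref{est} the formula
\[
 W\{f,h,z\}=\bigoplus_\Gamma C_\Gamma f_\Gamma,
\]
with the sum taken over all components, defines $W\in\bB(\sG,\sY)$. Put
$T_1f=W\{f,h,Jf\}$ for $\{f,h\}\in T$. Then $T_1$ is closable, being a
restriction of $\bigoplus_\Gamma\overline{C_\Gamma}$. Since $W$ is bounded,
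the closure of $T-T_1$ equals the closure of the image of $\sG$ under
$\{f,h,z\}\mapsto\{f,h-W\{f,h,z\}\}$. Therefore
\[
 \overline{T-T_1}=\bigoplus_\Gamma\overline{T_\Gamma-C_\Gamma}
 =\bigoplus_\Gamma(\cdom T_\Gamma\times\sN_\Gamma)=\cdom T\times\sN.
 \qedhere
\]
\end{proof}

\subsection{Closed relations and range space relations}
In two important cases the conditions of Theorem \ref{class} simplify.

\begin{corollary}
A closed subspace $\sN$ is the singular space of a decomposition of $T$
with a $T$-bounded closable part if and only if
\[
 \sM\subset\sN\quad\text{and}\quad\dim(\sN\ominus\sM)\le\kappa(T).
\]
If $T$ is closed, these are the singular spaces of all its decompositions.
\end{corollary}

\begin{proof}
Let $T_1$ be $T$-bounded, and hence $T_\reg$-bounded. If
$\{f_n,h_n\}\in T$ tends to $\{0,y\}$, then $T_1f_n\to0$, so $y\in\sN$.
Thus $\sM\subset\sN$. In the first half of the preceding proof the
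inequality $\|z\|\le c(\|f\|+\|(I-P)h\|)$ now holds on $\sG$. Hence
$(T_\alpha)_\reg$ is unbounded for every $\alpha\in\Lambda_2$, and
$\mu\le\kappa(T)$ by Lemma \ref{count}~(i) and \eqref{card}.

For the converse take $J=(I-P)T$ and $V=Q$. Then
$\dom J^*=\sM\oplus\dom T^*$, and intersecting closed subspaces of
$\dom J^*$ with $\sM^\perp$ shows that $\kappa(T)\le\kappa(J)$. So Theorem
\ref{class} applies, and the closable part constructed in its proof is
$T$-bounded by \eqref{est}. Finally, if $T$ is closed, every closable
operator on $\dom T$ is $T$-bounded by the closed graph theorem.
\end{proof}

For pairs of bounded operators, the setting of \cite{HS1}, the singular
space need not even contain $\sM$.

\begin{corollary}
Let $\sY$ be separable and let $T=\{\,\{Az,Bz\}:z\in\sZ\,\}$ with
$A\in\bB(\sZ,\sX)$ and $B\in\bB(\sZ,\sY)$. If $\ran A$ is closed or
$\dom T^*$ has finite codimension, then $\sM$ is the only singular space.
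Otherwise the singular spaces are exactly the finite-dimensional subspaces
containing $\sM$ and the infinite-dimensional closed subspaces containing
$B(\ker A)$.
\end{corollary}

\begin{proof}
The first assertion follows from Theorem \ref{uni} and Lemma
\ref{alt}~(i). In the remaining case $\dim\sM+\kappa(T)=\aleph_0$, and the
inverse $J$ of the restriction of $A$ to $(\ker A)^\perp$ is closed and
unbounded. Every singular space contains $\mul T=B(\ker A)$. Conversely,
if $B(\ker A)\subset\sN$, then $QT=QBJ$ and $\mu\le\aleph_0\le\kappa(J)$.
Now apply Theorem \ref{class}.
\end{proof}

\end{document}
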